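\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\maxid}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Homomorphisms of plain sheaves]{Homomorphisms of plain sheaves over infinite dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all homomorphisms $\cO^E\to\cO^F$ and $\cO^E_\zeta\to\cO^F_\zeta$ over an arbitrary Banach space $X\neq0$, where $E$ and $F$ are Banach spaces. They are differential operators, possibly of infinite order, whose coefficients vanish on decomposable polynomials. All of them are induced by $\Hom(E,F)$-valued holomorphic functions if and only if every homogeneous polynomial $X\to E$ is a limit of polynomials of finite rank. This settles a question of Masagutov, who treated $X=\CC^m$. The criterion extends to Fr\'echet spaces $X$, and shows that his theorem holds unchanged over every nonzero nuclear Fr\'echet space. Over an infinite dimensional Banach space, on the other hand, the $\cO$-module $\cO^E$ does not even determine $E$.
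\end{abstract}

\maketitle

\section{Introduction}
In the theory of cohesive sheaves of Lempert and Patyi \cite{LP}, the role of free sheaves of finite rank is played by the plain sheaves $\cO^E$, which consist of holomorphic germs with values in a complex Banach space $E$. Their base is an open subset $\Omega$ of a complex Banach space $X$. An $\cO$-homomorphism $\cO^E\to\cO^F$ is plain if it has the form $e\mapsto\Phi e$, where $\Phi$ is a holomorphic function with values in the space $\Hom(E,F)$ of bounded operators. Plain homomorphisms of stalks are defined in the same way. Masagutov \cite[Theorems 1.1, 1.2]{Mas} proved that over $X=\CC^m$, $0<m<\infty$, every homomorphism of plain sheaves, or of their stalks, is plain. He asked whether the result for sheaves survives when the base is a Banach space.

Two partial results point in that direction. Any homomorphism of stalks agrees with a plain one on constant germs \cite[Theorem 3.1]{Mas}. If $X$ has a Schauder basis, a sheaf homomorphism that is sequentially continuous for the compact-open topology is plain \cite[Proposition 3.1]{Pat}. The smooth category points the other way. Kriegl and Michor \cite[Section 28]{KM} construct derivations of higher order from functionals that vanish on products of forms; see also \cite{BGT}. Grabowska and Grabowski \cite[Example 2.4]{GG} give a first order differential operator on smooth vector fields that commutes with multiplication by functions. A holomorphic counterpart is $e\mapsto\ell(de)$, where $\ell$ is a bounded functional on $\Hom(X,E)$ that vanishes on operators of finite rank. We claim no novelty for this example. Our aim is to find all homomorphisms, with no continuity assumption, and to decide exactly when Masagutov's theorem holds.

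Let $\cP_n^E$ be the space of continuous $n$-homogeneous polynomials $X\to E$, so that $\cP_0^E=E$, and put $\cP_n=\cP_n^{\CC}$. The \emph{decomposable} polynomials form the subspace
\[
\cD_n^E=\operatorname{span}\{fR:\ f\in\cP_k,\ R\in\cP_{n-k}^E,\ 1\le k\le n\},\qquad \cD_0^E=0.
\]
The Taylor components $\tau_ne(x)\in\cP_n^E$ of a holomorphic map $e$ are defined by $e(x+y)=\sum_n\tau_ne(x)(y)$. Call a sequence of holomorphic functions $\Phi_n:W\to\Hom(\cP_n^E,F)$, $n\ge0$, on an open $W\subset X$ \emph{admissible at} $\zeta\in W$ if
\begin{itemize}
\item $\Phi_n(x)$ vanishes on $\cD_n^E$ for all $n$ and all $x\in W$; and
\item for every $\epsilon>0$ there are a constant $C$ and a neighborhood of $\zeta$ on which $\|\Phi_n\|\le C\epsilon^n$ for all $n$.
\end{itemize}

\begin{theorem}\label{thm_structure}
Let $X\neq0$, $E$, $F$ be Banach spaces, $\Omega\subset X$ open and $\zeta\in X$. The formula
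\begin{equation}\label{eq_series}
\phi(e)(x)=\sum_{n=0}^\infty\Phi_n(x)\,\tau_ne(x)
\end{equation}
gives a bijection
\begin{enumerate}[(i)]
\item between $\cO_\zeta$-homomorphisms $\cO^E_\zeta\to\cO^F_\zeta$ and sequences admissible at $\zeta$, two sequences being identified if they agree on a neighborhood of $\zeta$;
\item between $\cO$-homomorphisms $\cO^E\to\cO^F$ over $\Omega$ and sequences on $\Omega$ that are admissible at every point.
\end{enumerate}
\end{theorem}

The \emph{order} of $\phi\ne0$ is the supremum of those $n$ for which $\Phi_n\ne0$, and the zero map has order $0$. Thus plain means of order $0$. Over $\CC^m$ all homogeneous polynomials of positive degree are decomposable, and we recover Masagutov's theorems.

The next two results allow a Fr\'echet space as base. In that case $\cP_n^E$ carries its usual inductive limit topology, recalled in Section 2; for a Banach space $X$ this is the norm topology. A polynomial has finite rank if its values span a finite dimensional space.

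\begin{theorem}\label{thm_criterion}
Let $X\ne0$ be a Fr\'echet space, $\Omega\subset X$ open, $\zeta\in\Omega$, and let $E$ and $F\ne0$ be Banach spaces. The following are equivalent:
\begin{enumerate}[(i)]
\item every $\cO$-homomorphism $\cO^E\to\cO^F$ over $\Omega$ is plain;
\item every $\cO_\zeta$-homomorphism $\cO^E_\zeta\to\cO^F_\zeta$ is plain;
\item for every $n$, the polynomials of finite rank are dense in $\cP_n^E$.
\end{enumerate}
\end{theorem}

When these conditions hold we call $(X,E)$ a \emph{plain pair}. If $E$ is allowed to vary, the criterion becomes linear.

\begin{theorem}\label{thm_frechet}
Let $X\ne0$ be a Fr\'echet space. Then $(X,E)$ is a plain pair for every Banach space $E$ if and only if
\begin{equation}\label{eq_linear}
\text{operators of finite rank are dense in $\cP_1^E$ for every Banach space $E$.}
\end{equation}
Condition \eqref{eq_linear} implies that $X$ is a Montel space. The converse holds if the topology of $X$ is given by Hilbert seminorms. In particular, if $X$ is nuclear, all homomorphisms of plain sheaves and of their stalks are plain.
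\end{theorem}

So Masagutov's theorem extends to many infinite dimensional spaces, but to no infinite dimensional Banach space. For the latter the outcome depends on the fiber.

\begin{corollary}\label{cor_examples}
Let $X$ be an infinite dimensional Banach space.
\begin{enumerate}[(i)]
\item If $E$ contains a copy of $c_0$, there are homomorphisms $\cO^E\to\cO$ over $X$ of every finite order and of infinite order. There are also homomorphisms $\cO^E_\zeta\to\cO_\zeta$ that do not extend to sheaf homomorphisms near $\zeta$.
\item $(c_0,E)$ is a plain pair if and only if $E$ contains no copy of $c_0$.
\item If some $\cP_n$ contains a copy of $c_0$, for instance if $X=\ell^p$ with $1\le p<\infty$, then $(X,E)$ is a plain pair if and only if $\dim E<\infty$. If no $\cP_n$ contains a copy of $c_0$, then $(X,\ell^1)$ is a plain pair.
\end{enumerate}
\end{corollary}

Over $\CC^m$, $m>0$, an isomorphism $\cO^E\approx\cO^F$ and its inverse are plain, and therefore $E\approx F$. This consequence of Masagutov's theorem fails as well.

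\begin{theorem}\label{thm_iso}
Over every infinite dimensional Banach space the $\cO$-modules $\cO^{c_0}$ and $\cO^{c_0\oplus\ell^\infty}$ are isomorphic. Over $\ell^2$, so are $\cO^{\ell^2}$ and $\cO^{\Hom(\ell^2,\ell^2)}$.
\end{theorem}

In both cases one fiber is separable and the other is not. We prove this in Section 6. There we also show that the approximation property is the exact condition under which continuous homomorphisms are plain, and that $\cO$ carries infinitely many analytic structures in the sense of \cite{LP}.

\section{Background}
We collect some standard facts about holomorphic maps; see \cite{Din,Muj}. All spaces are complex, and $E,F,G$ are Banach spaces. Unless otherwise stated, $X\ne0$ is a Fr\'echet space. We fix seminorms $p_1\le p_2\le\dots$ such that the sets $U_k=\{p_k<1\}$ form a basis of neighborhoods of $0$. The letters $U,V$ always denote convex, balanced, open neighborhoods of $0\in X$, and $\maxid\subset\cO_0$ is the ideal of germs vanishing at $0$.

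A map from an open subset of $X$ to $E$ is holomorphic if it is locally bounded and holomorphic along complex lines. Let $H(U,E)$ be the Banach space of bounded holomorphic maps $U\to E$, with the supremum norm $\|\cdot\|_U$. By the identity theorem it is a subspace of $\cO_0^E$, and $\cO^E_0$ is the union of these subspaces. Cauchy's inequality reads
\begin{equation}\label{eq_cauchy}
\|\tau_ng(0)\|_U\le\|g\|_U,\qquad g\in H(U,E).
\end{equation}
Hence $\sum\tau_ng(0)$ converges to $g$ in $H(U/2,E)$. For a scalar holomorphic $f$, multiplication of Taylor series gives
\begin{equation}\label{eq_leibniz}
\tau_n(fe)(x)-f(x)\,\tau_ne(x)\in\cD_n^E .
\end{equation}

A locally bounded map $h$ into $G$ is holomorphic as soon as $\ell\circ h$ is holomorphic for all $\ell$ in a norming subset of the unit ball of $G^*$. Indeed, by Cauchy's formula the difference quotients of $\ell\circ h$ along a line converge uniformly in $\ell$. We use this in two ways:
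\begin{enumerate}[(a)]
\item If $g\in H(U,E)$, then $x\mapsto g(\cdot+x)$ is a holomorphic map $U/2\to H(U/2,E)$.
\item Every bounded operator $A:G\to H(V,F)$ has the form $(Av)(x)=\hat A(x)v$ with a bounded holomorphic $\hat A:V\to\Hom(G,F)$.
\end{enumerate}

We give $\cP_n^E$ the locally convex inductive limit topology of the Banach spaces $\cP_n^E\cap H(U,E)$. Thus a linear map from $\cP_n^E$ to a locally convex space is continuous if and only if its restriction to each of them is. As $(\epsilon_k)$ runs through all positive sequences, the sets
\begin{equation}\label{eq_nbhd}
\{R_1+\dots+R_N:\ N\in\NN,\ R_k\in\cP_n^E,\ \|R_k\|_{U_k}\le\epsilon_k\}
\end{equation}
form a basis of neighborhoods of $0$. If $X$ is a Banach space, $B_r$ denotes its open ball of radius $r$ about $0$, and the topology is that of the norm $\|P\|=\|P\|_{B_1}$.

Finally, we need two theorems about Banach spaces \cite[Chapters V, XII]{Die}. The Josefson--Nissenzweig theorem says that the dual of an infinite dimensional Banach space contains a weak$^*$ null sequence of unit vectors. The Bessaga--Pe\l czy\'nski theorem says that if $G$ contains no copy of $c_0$, and vectors $v_j\in G$ are such that the numbers
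\begin{equation}\label{eq_BP}
s_N=\sup\Big\{\Big\|\sum_{N<j\le m}t_jv_j\Big\|:\ m>N,\ |t_j|\le1\Big\}
\end{equation}
are finite, then $s_N\to0$.

\section{Homomorphisms and Their Symbols}
Theorem \ref{thm_structure} will follow from a description of homomorphisms that is valid over any Fr\'echet space. Call a $\CC$-linear map $A:\cO_0^E\to\cO_0^F$ \emph{bounded} if for every $U$ there is a $V$ such that $A$ restricts to a bounded operator $H(U,E)\to H(V,F)$.

\begin{theorem}\label{thm_symbol}
The formula $\phi(e)(x)=\sigma\big(e(\cdot+x)\big)(x)$, for $x$ near $0$, gives a bijection between $\cO_0$-homomorphisms $\phi:\cO_0^E\to\cO_0^F$ and bounded linear maps $\sigma:\cO_0^E\to\cO_0^F$ that vanish on $\maxid\cO_0^E$.
\end{theorem}

We call $\sigma$ the symbol of $\phi$. The proof rests on two propositions. The first step in the next proof is Masagutov's argument for \cite[Theorem 3.1]{Mas}, applied to bounded functions in place of constants.

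\begin{proposition}\label{prop_bounded}
Every $\cO_0$-homomorphism $\phi:\cO_0^E\to\cO_0^F$ is bounded.
\end{proposition}
\begin{proof}
Let $G=H(U,E)$. For $x\in X$ define linear maps $A_n(x):G\to F$ by $A_n(x)g=\tau_n(\phi g)(0)(x)$. We first show that they are continuous. Since $A_0(x)$ is independent of $x$ and $A_n(0)=0$ for $n>0$, we may assume $x\ne0$. Choose a continuous linear functional $\lambda$ on $X$ with $\lambda(x)=1$.

Suppose $k$ is the least index for which $A_k(x)$ is discontinuous. Choose unit vectors $g_0,g_1,\ldots\in G$ successively so that
\[
\|A_k(x)g_i\|\ge(i+k)!+\sum_{n<k}\|A_n(x)\|+\sum_{l<i}\|A_{i+k-l}(x)g_l\|.
\]
The series $e=\sum_l\lambda^lg_l$ converges uniformly on $U\cap\{|\lambda|<1/2\}$, and $e-\sum_{l\le j}\lambda^lg_l\in\lambda^{j+1}\cO_0^E$. As $\phi$ is a homomorphism,
\[
\tau_j(\phi e)(0)(x)=\sum_{l\le j}A_{j-l}(x)g_l .
\]
For $j=i+k$ the right side has norm at least $j!$. But the left side is the $j$th Taylor coefficient of the holomorphic germ $t\mapsto(\phi e)(tx)$, a contradiction.

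It follows that the convex balanced sets
\[
G_m=\{g\in G:\ \|A_n(x)g\|\le m\text{ for all $n\ge0$ and $x\in U_m$}\}
\]
are closed. They cover $G$ by \eqref{eq_cauchy}, so by Baire's theorem some $G_m$ is a neighborhood of $0$. Thus $\|\tau_n(\phi g)(0)\|_{U_m}\le C\|g\|_U$ for all $n$ and $g$. The Taylor series of $\phi g$ therefore converges uniformly on $U_m/2$, and its sum is bounded there by $2C\|g\|_U$.
\end{proof}

\begin{proposition}\label{prop_shift}
If $A:\cO_0^E\to\cO_0^F$ is bounded, then
\begin{equation}\label{eq_shift}
(A^\pm g)(x)=A\big(g(\cdot\pm x)\big)(x)
\end{equation}
defines bounded linear maps $A^\pm:\cO_0^E\to\cO_0^F$, and $(A^+)^-=(A^-)^+=A$.
\end{proposition}
\begin{proof}
Given $U$, choose $V\subset U/2$ so that $A:H(U/2,E)\to H(V,F)$ is bounded, with norm $C$. For $g\in H(U,E)$ and $x\in V$, the right side of \eqref{eq_shift} means $\hat A(x)g(\cdot\pm x)$. By (a) and (b) of Section 2 this is holomorphic in $x\in V$, and it is bounded by $C\|g\|_U$.

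Let $U',V'$ be another choice with $g\in H(U',E)$, and let $x\in V\cap V'$. Both choices give the same germ of $g(\cdot\pm x)$ at $0$. The two representatives of its image under $A$ agree on the connected set $V\cap V'$, in particular at $x$. So $A^\pm$ is well defined, linear and bounded.

Now choose $V\subset U/4$ so that $A:H(U/4,E)\to H(V,F)$ is bounded. Then \eqref{eq_shift} defines $A^\mp$ as a bounded operator $H(U/2,E)\to H(V,F)$, and for $g\in H(U,E)$, $x\in V$,
\[
\big((A^\mp)^\pm g\big)(x)=A^\mp\big(g(\cdot\pm x)\big)(x)=(Ag)(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_symbol}]
Let $\phi$ be a homomorphism. It is bounded, so $\phi^-$ is defined. Choose $V\subset U/2$ so that $\phi:H(U/2,E)\to H(V,F)$ is bounded. For $f\in H(U,\CC)$, $g\in H(U,E)$ and $x\in V$ we have
\[
\phi\big((fg)(\cdot-x)\big)=f(\cdot-x)\,\phi\big(g(\cdot-x)\big)
\]
near $0$, hence on $V$. Evaluation at $x$ gives $\phi^-(fg)=f(0)\phi^-(g)$. So $\phi^-$ vanishes on $\maxid\cO_0^E$.

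Conversely, if a bounded $\sigma$ vanishes on $\maxid\cO_0^E$, then $\sigma(fg)=f(0)\sigma(g)$ for all germs $f,g$. Applying this to $f(\cdot+x)$ and $g(\cdot+x)$ we get $\sigma^+(fg)=f\sigma^+(g)$. By Proposition \ref{prop_shift} the maps $\phi\mapsto\phi^-$ and $\sigma\mapsto\sigma^+$ are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_structure}]
(i) We may take $\zeta=0$. Given a sequence admissible at $0$, put
\begin{equation}\label{eq_sigma}
(\sigma g)(x)=\sum_{n=0}^\infty\Phi_n(x)\,\tau_ng(0).
\end{equation}
If $g\in H(B_r,E)$, then $\|\tau_ng(0)\|\le r^{-n}\|g\|_{B_r}$. Admissibility with $\epsilon=r/2$ shows that the series converges uniformly on a ball depending only on $r$, and that $\sigma$ is bounded. By \eqref{eq_leibniz}, $\sigma$ vanishes on $\maxid\cO_0^E$. So $\sigma^+$ is a homomorphism. It is given by \eqref{eq_series}, and that series converges uniformly near $0$ by the same estimate. Since $\sigma P=\Phi_n(\cdot)P$ for $P\in\cP_n^E$, the homomorphism determines the $\Phi_n$ on any ball about $0$ on which they are defined.

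Conversely, let $\phi$ be a homomorphism and $\sigma=\phi^-$. For $r>0$ choose $s(r)\le s(1)$ and $C(r)$ so that $\sigma:H(B_r,E)\to H(B_{s(r)},F)$ has norm at most $C(r)$. Define
\[
\Phi_n(x)P=(\sigma P)(x),\qquad P\in\cP_n^E,\ x\in B_{s(1)}.
\]
These functions are holomorphic by (b), and $\Phi_n(x)$ vanishes on $\cD_n^E\subset\maxid\cO_0^E$. As $\|P\|_{B_r}=r^n\|P\|$, we have $\|\Phi_n\|\le C(r)r^n$ on $B_{s(r)}$. Thus the sequence is admissible at $0$. The Taylor series of $g\in H(B_{2r},E)$ converges in $H(B_r,E)$, so \eqref{eq_sigma} holds on $B_{s(r)}$. Hence $\phi=\sigma^+$ is given by \eqref{eq_series}.

(ii) By (i), a sequence admissible at every point defines a sheaf homomorphism. The sequence is recovered from it by
\begin{equation}\label{eq_coeff}
\Phi_n(x)P=\phi\big(P(\cdot-x)\big)(x),\qquad P\in\cP_n^E,\ x\in\Omega .
\end{equation}
Now let $\phi$ be any sheaf homomorphism, and define $\Phi_n$ by \eqref{eq_coeff}. Consider a point of $\Omega$, which after a translation is $0$, and let $\phi_0$ be the induced map of stalks. Compare \eqref{eq_coeff} with \eqref{eq_shift} for $U=B_1$. By the identity theorem, $\Phi_n(\cdot)P=\phi_0^-(P)$ on a ball in $\Omega$ that is independent of $n$ and $P$. So near $0$ the $\Phi_n$ form the sequence attached to $\phi_0$ in (i). They are therefore holomorphic and admissible at every point, and \eqref{eq_series} holds on every stalk.
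\end{proof}

\section{The Proofs of Theorems \ref{thm_criterion} and \ref{thm_frechet}}

\begin{lemma}\label{lemma_dense}
Condition (iii) of Theorem \ref{thm_criterion} holds if and only if $\cD_n^E$ is dense in $\cP_n^E$ for every $n\ge1$.
\end{lemma}
\begin{proof}
A polynomial of finite rank is a finite sum of terms $fv$ with $f\in\cP_n$, $v\in E$. For $n\ge1$ it is decomposable, which gives one implication.

For the other we use induction on $n$, the case $n=0$ being trivial. If $f\in\cP_k$, $1\le k\le n$, then multiplication by $f$ is a continuous map $\cP_{n-k}^E\to\cP_n^E$, because $\|fR\|_{U\cap V}\le\|f\|_V\|R\|_U$. It preserves finite rank. By the inductive hypothesis, the closure of the polynomials of finite rank in $\cP_n^E$ contains $\cD_n^E$, and so is everything.
\end{proof}

\begin{lemma}\label{lemma_constant}
Let $\Lambda:\cP_n^E\to F$ be a continuous linear map that vanishes on $\cD_n^E$. Then $\phi_\Lambda(e)(x)=\Lambda\tau_ne(x)$ defines a homomorphism $\cO^E\to\cO^F$ over $X$. If $n\ge1$ and $\Lambda\ne0$, it is not plain on any stalk.
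\end{lemma}
\begin{proof}
By \eqref{eq_cauchy}, $g\mapsto\Lambda\tau_ng(0)$ is a bounded operator on each $H(U,E)$. So $\phi_\Lambda(e)$ is holomorphic by (a), and $\phi_\Lambda$ is $\cO$-linear by \eqref{eq_leibniz}. If $n\ge1$, it annihilates constants, and a plain homomorphism with this property is zero. But $\phi_\Lambda(P)$ is the constant $\Lambda P$ for $P\in\cP_n^E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
If (iii) fails, Lemma \ref{lemma_dense} and the Hahn--Banach theorem give an $n\ge1$ and a nonzero continuous $\Lambda:\cP_n^E\to F$ that vanishes on $\cD_n^E$. By Lemma \ref{lemma_constant}, both (i) and (ii) fail.

Assume (iii), take $\zeta=0$, and let $\sigma$ be the symbol of a homomorphism $\phi:\cO_0^E\to\cO_0^F$. Fix $n\ge1$, $j\ge0$ and $y\in X$. The linear map
\[
\cP_n^E\ni P\mapsto\tau_j(\sigma P)(0)(y)\in F
\]
is continuous, by \eqref{eq_cauchy} and the boundedness of $\sigma$. It vanishes on the dense subspace $\cD_n^E$, hence identically. So $\sigma$ annihilates $\cP_n^E$ for all $n\ge1$. Since the Taylor series of $g\in H(U,E)$ converges in $H(U/2,E)$, we get $\sigma g=\sigma(g(0))$. By (b) there is a holomorphic $\Phi:V\to\Hom(E,F)$ with $\sigma v=\Phi(\cdot)v$ for all constants $v\in E$. Theorem \ref{thm_symbol} now gives $\phi(e)(x)=\Phi(x)e(x)$. This proves (ii), at every point of $X$.

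Finally, let $\phi$ be a sheaf homomorphism over $\Omega$, and put $\Phi(x)v=\phi(v)(x)$ for $v\in E$, $x\in\Omega$. At any $\xi\in\Omega$ the map of stalks is induced by a holomorphic $\Phi^\xi$, defined on a convex neighborhood $W\subset\Omega$ of $\xi$. For each $v$ the functions $\phi(v)$ and $\Phi^\xi v$ agree near $\xi$, hence on $W$. So $\Phi=\Phi^\xi$ on $W$. Thus $\Phi$ is a holomorphic map into $\Hom(E,F)$ and induces $\phi$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_frechet}]
Condition \eqref{eq_linear} is necessary by Theorem \ref{thm_criterion}. Assume it holds, and let $P\in\cP_n^E$, $n\ge1$. Write $P(x)=A(x,\dots,x)$, where $A$ is $n$-linear and bounded on $U^n$ for some $U$. Let $G$ be the Banach space $\cP_{n-1}^E\cap H(U,E)$, and define
\[
\mu:\cP_1^G\to\cP_n^E,\qquad \mu(S)(x)=(Sx)(x).
\]
This map is continuous, since $\|\mu(S)\|_{U\cap V}\le\|S\|_V$, and it takes operators of finite rank into $\cD_n^E$. Moreover $P=\mu(S)$ for $(Sx)(y)=A(x,y,\dots,y)$. By \eqref{eq_linear}, applied to $G$, $P$ lies in the closure of $\cD_n^E$. So $(X,E)$ is a plain pair by Lemma \ref{lemma_dense}.

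Next we show that \eqref{eq_linear} makes every bounded set $B\subset X$ precompact, so that $X$ is Montel. Let $T$ be the canonical map from $X$ to the Banach space associated with $p_m$. Given $\delta>0$, choose $\epsilon_k>0$ with $\sum_k\epsilon_k\sup_Bp_k<\delta$. There is an operator $S$ of finite rank such that $T-S$ lies in the set \eqref{eq_nbhd}. Then $\|T-S\|\le\delta$ on $B$, and $S(B)$ is precompact. Hence $T(B)$ is precompact, and this holds for every $m$.

Now let $X$ be a Montel space whose topology is given by Hilbert seminorms. We may assume that the $p_k$ are such seminorms. Fix $T\in\cP_1^E$ and positive $\epsilon_k$, and put $q_N=(\sum_{k\le N}\epsilon_k^2p_k^2)^{1/2}$. We claim that for some $N$ and some closed subspace $Y\subset X$ of finite codimension
\begin{equation}\label{eq_dominated}
\|Ty\|\le q_N(y),\qquad y\in Y.
\end{equation}
Otherwise we could successively choose $x_N\in X$ and unit vectors $\ell_N\in E^*$ with
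\[
q_N(x_N)<1=\ell_N(Tx_N),\qquad \ell_j(Tx_N)=0\quad\text{for }j<N.
\]
The sequence $(x_N)$ would be bounded, while $\|Tx_N-Tx_j\|\ge1$ for $j<N$. This is impossible in a Montel space.

Let $J_k:X\to H_k$ be the canonical map to the Hilbert space associated with $\epsilon_kp_k$, and $J=(J_1,\dots,J_N):X\to H_1\oplus\dots\oplus H_N$. By \eqref{eq_dominated}, $Jy\mapsto Ty$ is a well defined contraction on $J(Y)$. Using the orthogonal projection onto the closure of $J(Y)$, extend it to a contraction $K:H_1\oplus\dots\oplus H_N\to E$. The operators $R_k=K|_{H_k}J_k$ satisfy $\|R_k\|_{U_k}\le\epsilon_k$. The difference $T-\sum_{k\le N}R_k$ vanishes on $Y$, so it has finite rank. This proves \eqref{eq_linear}.

The last assertion follows because a nuclear Fr\'echet space is Montel and its topology is given by Hilbert seminorms \cite[Chapter 28]{MV}.
\end{proof}

The first assertion of Theorem \ref{thm_frechet} is false for general locally convex spaces. Let $X$ be $\ell^1$ with the seminorms $p_a(x)=\sum a_i|x_i|$, where $a$ runs through the positive null sequences. Put $b_i=a_i+\sqrt{a_i}$. The identity $(X,p_b)\to(X,p_a)$ is the norm limit of the coordinate projections, so \eqref{eq_linear} holds. For $E=c_0$ define
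\[
\phi(e)(x)=\sum_ix_ie_i(x).
\]
If a holomorphic $e$ is bounded on $\zeta+\{p_a<2\}$, it is $p_a$-Lipschitz on the $p_a$-precompact set $\zeta+\{p_b<1\}$. Its values there form a precompact subset of $c_0$, so $|e_i|\le c_i$ there for a positive null sequence $c$. The series is then dominated by $\sum c_i|x_i|$, and $\phi(e)$ is holomorphic. The homomorphism $\phi:\cO^{c_0}\to\cO$ is not plain, because $\sum|x_i|$ is unbounded on every nonempty open subset of $X$.

\section{Polynomial Lemmas}
From now on $X$ is a Banach space. Corollary \ref{cor_examples} requires two lemmas. The proof of the first uses the convolution of characters, an operation studied in \cite{ACG}.

\begin{lemma}\label{lemma_indecomposable}
Let $(\lambda_i)$ be a weak$^*$ null sequence of unit vectors in $X^*$, and $q(x)=\sup_i|\lambda_i(x)|$. Suppose $n\ge1$, $c>0$, and $P\in\cP_n^E$ satisfies $\|P(x)\|\ge c\,q(x)^n$ for all $x$. Then $P$ is not in the closure of $\cD_n^E$.
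\end{lemma}
\begin{proof}
Choose $x_i\in X$ with $\|x_i\|\le2$ and $\lambda_i(x_i)=1$, a free ultrafilter $\cU$ on $\NN$, and numbers $\omega_k$ with $\omega_k^k=-1$. For functions $h:X\to\CC$ that are bounded on bounded sets, define
\[
L_0h=\lim_{\cU}h(x_i),\qquad L_kh=L_{k-1}\Big(y\mapsto L_{k-1}\big(z\mapsto h(y+\omega_kz)\big)\Big).
\]
Thus $L_kh$ is an iterated limit of values of $h$ at points of norm at most $2^{k+1}$. In particular $L_k$ is linear, multiplicative and positive, $L_k1=1$, and $L_k|h|=|L_kh|$. We claim that
\begin{gather}
L_kf=0\qquad\text{for }f\in\cP_j,\ 1\le j\le k,\label{eq_kill}\\
L_k\big(x\mapsto q(w+tx)\big)\ge1\qquad\text{for }w\in X,\ |t|=1.\label{eq_keep}
\end{gather}
For $k=0$, \eqref{eq_kill} is empty, and \eqref{eq_keep} follows from $q(w+tx_i)\ge|\lambda_i(w)+t|\to1$. Assume both hold for $k-1$. Applying \eqref{eq_keep} to the inner limit gives \eqref{eq_keep} for $k$. If $f\in\cP_j$, $1\le j\le k$, then $f(y+\omega_kz)-f(y)-\omega_k^jf(z)$ is a sum of homogeneous polynomials in $z$ of degrees $1,\dots,j-1$. Hence $L_kf=(1+\omega_k^j)L_{k-1}f$. The second factor vanishes if $j<k$, and the first if $j=k$.

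By \eqref{eq_kill}, $L_n\|R(\cdot)\|=0$ for every $R\in\cD_n^E$. Therefore
\[
c\le c\,(L_nq)^n\le L_n\|P(\cdot)\|\le L_n\|(P-R)(\cdot)\|\le2^{n(n+1)}\|P-R\|.\qedhere
\]
\end{proof}

The second lemma is a form of the known compactness of polynomials on $c_0$. Its proof uses averaging over roots of unity, as in \cite{AG}.

\begin{lemma}\label{lemma_c0}
If $X=c_0$ and $E$ contains no copy of $c_0$, then $\cD_n^E$ is dense in $\cP_n^E$ for all $n\ge1$.
\end{lemma}
\begin{proof}
Let $\pi_N$ be the projection onto the first $N$ coordinates, and $P\in\cP_n^E$. Multilinear expansion shows that $P-P\circ(1-\pi_N)\in\cD_n^E$. So it suffices to prove that $\inf_N\|P\circ(1-\pi_N)\|=0$. If not, there are $\delta>0$ and vectors $u_j$ of norm at most $1$, with disjoint finite supports, such that $\|P(u_j)\|\ge\delta$. Let $|t_j|\le1$. When $\omega_1,\dots,\omega_m$ run independently through the $n$th roots of unity, the average of $P(\sum_{j\le m}\omega_jt_ju_j)$ is $\sum_{j\le m}t_j^nP(u_j)$. So this sum has norm at most $\|P\|$. The Bessaga--Pe\l czy\'nski theorem gives $P(u_j)\to0$, a contradiction.
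\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_examples}]
(i) Take $(\lambda_i)$ from the Josefson--Nissenzweig theorem, and regard $c_0$ as a subspace of $E$. Lemma \ref{lemma_indecomposable} applies to $P(x)=(\lambda_i(x)^n)_i$. So for each $n\ge1$ there is a functional $\Lambda_n$ of norm $1$ on $\cP_n^E$ that vanishes on $\cD_n^E$; for $n=0$ this is trivial. The homomorphism $\phi_{\Lambda_n}$ has order $n$, and the constant coefficients $\Phi_n=\Lambda_n/n!$ give a homomorphism of infinite order.

The sequence $\Phi_n(x)=\lambda_1(x-\zeta)^n\Lambda_n$ is admissible at $\zeta$, so it defines a homomorphism of stalks. An extension to a sheaf homomorphism over a ball about $\zeta$ would have the same coefficients, by the identity theorem. This is impossible, as the sequence is not admissible at points where $\lambda_1(x-\zeta)\ne0$.

(ii) This follows from (i) and Lemmas \ref{lemma_c0} and \ref{lemma_dense}.

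(iii) If $\dim E<\infty$, all polynomials have finite rank. Suppose $\dim E=\infty$ and $(f_j)$ is a sequence in $\cP_n$ equivalent to the unit vector basis of $c_0$. On $\ell^p$ one can take $f_j(x)=x_j^n$ with $n\ge p$. Then $\sum|f_j(x)|\le C\|x\|^n$ and $\inf\|f_j\|>0$. Choose a normalized basic sequence $(v_j)$ in $E$ and put $P=\sum f_jv_j\in\cP_n^E$. The coefficient functionals $v_j^*$ tend to $0$ uniformly on compact subsets of the closed span of the $v_j$, whereas $v_j^*\circ P=f_j$. So $P(B_1)$ is not precompact, and $P$ is not a limit of polynomials of finite rank.

Finally, suppose no $\cP_n$ contains a copy of $c_0$, and let $P=(f_j)\in\cP_n^{\ell^1}$. For the vectors $f_j\in\cP_n$ the numbers \eqref{eq_BP} are
\[
s_N=\sup_{x\in B_1}\sum_{j>N}|f_j(x)|\le\|P\|.
\]
Hence $s_N\to0$, which says that $P$ is the limit of $(f_1,\dots,f_N,0,\dots)$.
\end{proof}

\section{Applications}
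We begin with Theorem \ref{thm_iso}. The point is that a plain homomorphism can have a left inverse of order $1$.

\begin{proposition}\label{prop_summand}
Let $\Psi:X\to\Hom(G,E)$ and $\Lambda:\Hom(X,E)\to G$ be bounded linear maps. Suppose that $\Lambda$ vanishes on operators of finite rank, and that
\[
\Lambda\big(\Psi(x)S\big)=0,\qquad \Lambda\big(\Psi(\cdot)v\big)=v
\]
for all $x\in X$, $S\in\Hom(X,G)$ and $v\in G$. If $G\approx G\oplus G$, then $\cO^E\approx\cO^{E\oplus G}$ over $X$.
\end{proposition}
\begin{proof}
Let $\psi:\cO^G\to\cO^E$ be the plain homomorphism induced by $\Psi$. Since $\cD_1^E$ consists of the operators of finite rank, Lemma \ref{lemma_constant} gives a homomorphism $\phi_\Lambda:\cO^E\to\cO^G$. We have
\[
\tau_1(\psi g)(x)=\Psi(\cdot)g(x)+\Psi(x)\,\tau_1g(x),
\]
so $\phi_\Lambda\psi$ is the identity. With $\mathcal K=\ker\phi_\Lambda$,
\[
\cO^E\approx\mathcal K\oplus\cO^G\approx\mathcal K\oplus\cO^G\oplus\cO^G\approx\cO^E\oplus\cO^G.\qedhere
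\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_iso}]
Fix a free ultrafilter $\cU$ on $\NN$. Index a weak$^*$ null sequence of unit vectors $\lambda_{ij}\in X^*$ by $\NN^2$, and choose $x_{ij}$ with $\|x_{ij}\|\le2$ and $\lambda_{ij}(x_{ij})=1$. Let $E=c_0(\NN^2)$, $G=\ell^\infty$, and
\[
\Psi(x)v=\big(\lambda_{ij}(x)v_i\big)_{i,j},\qquad \Lambda T=\Big(\lim_{j\to\cU}(Tx_{ij})_{ij}\Big)_i .
\]
If $T$ has finite rank, then $(Tx_{ij})_{ij}\to0$ as $j\to\infty$. The same is true for $T=\Psi(x)S$, since then $|(Tx_{ij})_{ij}|\le2\|S\|\,|\lambda_{ij}(x)|$. For $T=\Psi(\cdot)v$ we have $(Tx_{ij})_{ij}=v_i$. So Proposition \ref{prop_summand} gives the first isomorphism.

For the second, let $H=\ell^2$ and $G=\Hom(H,H)$. Write $X=E$ as the Hilbert sum of countably many copies of $H$, with inclusions $\iota_j$ and projections $\pi_j$. Put
\[
\Psi(x)v=(v\pi_jx)_j,\qquad \Lambda T=\lim_{j\to\cU}\pi_jT\iota_j,
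\]
where the limit is taken in the weak operator topology. If $T$ has finite rank or $T=\Psi(x)S$, then $\|\pi_jT\|\to0$. If $T=\Psi(\cdot)v$, then $\pi_jT\iota_j=v$. Finally,
\[
G\approx\Hom(H\oplus H,H)\approx G\oplus G,\qquad G\approx\Hom(\CC\oplus H,H)\approx E\oplus G.
\]
So $\cO^E\approx\cO^{E\oplus G}\approx\cO^G$ by Proposition \ref{prop_summand}.
\end{proof}

Next, call a sheaf homomorphism \emph{continuous} if the induced maps on sections over open sets are continuous for the compact-open topologies. Recall that $X$ has the approximation property if its identity operator is a limit of operators of finite rank, uniformly on compact sets. The sufficiency part of the following theorem adapts the argument of Patyi \cite[Proposition 3.1]{Pat} for spaces with a basis.

\begin{theorem}\label{thm_AP}
Let $\Omega$ be a nonempty open subset of a Banach space $X\ne0$. All continuous homomorphisms between plain sheaves over $\Omega$ are plain if and only if $X$ has the approximation property.
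\end{theorem}
\begin{proof}
Let a net of finite rank operators $S_\alpha$ converge to the identity uniformly on compact sets. If $P\in\cP_n^E$, $n\ge1$, then $P\circ S_\alpha\in\cD_n^E$, and $P\circ S_\alpha\to P$ uniformly on compact sets. For a continuous $\phi$, formula \eqref{eq_coeff} gives $\Phi_n(x)P=\lim\Phi_n(x)(P\circ S_\alpha)=0$. So $\phi$ is plain.

Suppose $X$ lacks the approximation property. By the Hahn--Banach theorem there are a compact $K\subset X$ and a nonzero functional $\Lambda$ on $\Hom(X,X)$ that vanishes on operators of finite rank and satisfies $|\Lambda T|\le\sup_K\|Ty\|$. The homomorphism $\phi_\Lambda:\cO^X\to\cO$ is not plain. If $M$ is a compact subset of an open set $W$, then for small $\delta>0$ the compact set $M'=\{x+ty:x\in M,\ y\in K,\ |t|\le\delta\}$ lies in $W$. Cauchy's inequality gives $\sup_M|\phi_\Lambda(e)|\le\delta^{-1}\sup_{M'}\|e\|$ for holomorphic $e:W\to X$. So $\phi_\Lambda$ is continuous.
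\end{proof}

Our last application concerns analytic structures \cite{LP}. Such a structure on an $\cO$-module $\mathcal S$ assigns to each plain sheaf $\cO^E$ a submodule of the sheaf of homomorphisms $\cO^E\to\mathcal S$. These submodules must be stable under precomposition with plain homomorphisms, and for $E=\CC$ the submodule must be the whole sheaf. Over $\CC^m$, $m>0$, the sheaf $\cO$ has only one analytic structure \cite[Section 7]{Mas}.

\begin{theorem}
Over a nonempty open subset of an infinite dimensional Banach space, $\cO$ has a strictly increasing sequence of analytic structures.
\end{theorem}
\begin{proof}
For $k\ge0$, assign to $\cO^E$ the germs of homomorphisms $\cO^E\to\cO$ of order at most $k$. By Theorem \ref{thm_structure} and \eqref{eq_coeff}, $\phi$ has order at most $k$ if and only if $\phi(e)(x)=0$ whenever $\tau_0e(x),\dots,\tau_ke(x)$ all vanish. This property is preserved by precomposition with plain homomorphisms, and every homomorphism $\cO\to\cO$ has it. So each $k$ defines an analytic structure. The homomorphisms $\phi_{\Lambda_n}$ in the proof of Corollary \ref{cor_examples}(i), with $E=c_0$, show that these structures are distinct.
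\end{proof}

\end{document}
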